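\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{introthm*}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\ahat}{\widehat{\alpha}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nguyen}{Nguy$\tilde{\text{\^e}}$n}

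\begin{document}

\title{Waldschmidt constants and a short proof of Demailly's Conjecture for arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Demailly's Conjecture, Chudnovsky's Conjecture, Waldschmidt Constant, Ideals of Points, Symbolic Powers, $L^2$ Estimates}
\subjclass[2020]{14N20, 13F20, 32W05}

\begin{abstract}
We give a one-page proof of Demailly's lower bound for the Waldschmidt constant of any finite set of points in $\PP^N$ in characteristic zero. It contains the theorem of Bisui and \Nguyen{} on general and very general points. Unlike the recent proofs of H\`a--Sivakumar and Dinh--H\`a, it does not pass through positive characteristic. We choose a polynomial of least degree subject to an integrability condition, apply H\"ormander's $L^2$ theorem once, and differentiate.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec.intro}

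Let $\XX=\{P_1,\dots,P_s\}$ be a nonempty set of distinct points in $\PP^N_\kk$, where $N\geqslant 1$ and $\kk$ is an algebraically closed field of characteristic zero. How small can the degree of a hypersurface be if it has multiplicity at least $m$ at each $P_i$? Write $\pp_i\subset \kk[\PP^N_\kk]$ for the ideal of $P_i$ and $I=\bigcap_i \pp_i$. The answer is the initial degree $\alpha(I^{(m)})$ of the symbolic power $I^{(m)}=\bigcap_i \pp_i^m$, and its rate of growth is the Waldschmidt constant $\ahat(I)=\lim_{t\to\infty}\alpha(I^{(t)})/t$. Demailly predicted, over $\CC$, that each single initial degree bounds this rate from below as follows.

\begin{conjecture}[\cite{Demailly1982}]\label{conj.Demailly}
For every finite set of points in $\PP^N$, with ideal $I$, and every $m\geqslant 1$,
\[
\ahat(I)\geqslant \frac{\alpha(I^{(m)})+N-1}{m+N-1}.
\]
\end{conjecture}

The case $m=1$ is Chudnovsky's Conjecture \cite{Chudnovsky1981}. The bound without the summand $N-1$ in the numerator was obtained by Waldschmidt \cite{Waldschmidt1977,Waldschmidt1979} from the $L^2$ methods of H\"ormander, Bombieri and Skoda \cite{Hormander1965,Bombieri,Skoda}. Esnault and Viehweg \cite{EV} gained a summand $1$ for $N\geqslant 2$, which settles the planar case. Azhari \cite{Azhari} obtained, by analytic means, a gain that depends on the singularities of the hypersurfaces involved. Much of the later work concerned general or very general points; see \cite{MSS,DSS,ChangJow,BGHN,BisuiMahato}. In particular, Bisui and \Nguyen{} \cite{BisuiNguyen} proved the case $m=2$ for very general points, for at least $2^N$ general points, and for most numbers of general points in $\PP^3$, $\PP^4$ and $\PP^5$. Their proof combines the Alexander--Hirschowitz Theorem, Cremona reductions, Waldschmidt decompositions and ideal containments in a case analysis.

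H\`a and Sivakumar \cite{HaSivakumar} recently proved Conjecture \ref{conj.Demailly} in full, using the Frobenius map and Hasse derivatives after reduction modulo a prime. Dinh and H\`a \cite{DinhHa} gave a second Frobenius proof, through inverse systems (see also \cite{Dinh}), and Pokora and Szemberg \cite{PokoraSzemberg} treated every positive characteristic. The following statement is therefore known, and our contribution is its proof.

\begin{introthm*}
Let $\kk$ be algebraically closed of characteristic zero.
\begin{itemize}
\item (Theorem \ref{thm.Demailly}) Conjecture \ref{conj.Demailly} holds for every finite set of points in $\PP^N_\kk$ and every $m$.
\item (Corollary \ref{cor.general}) In particular, it holds for $m=2$ and any number of general or very general points, which includes every case of the Main Result of \cite{BisuiNguyen}.
\end{itemize}
\end{introthm*}

Our strategy is the following. Place $\XX$ in $\CC^N$, take a polynomial $f$ of degree $d$ vanishing to order at least $t$ on $\XX$, and put $c=(m+N-1)/t$. The classical method produces a polynomial $g\neq 0$ of degree at most $cd$ such that $|g|^2|f|^{-2c}$ is locally integrable. This condition forces the least order of vanishing $\mu$ of $g$ on $\XX$ to be at least $m$. The bound $\deg g\leqslant cd$ cannot be lowered in general (Remark \ref{rem.star}). We show instead that if $g$ is chosen of \emph{least degree}, then
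\begin{equation}\label{eq.key}
\deg g-\mu\leqslant c(d-t).
\end{equation}
Differentiating $g$ then trades the surplus $\mu-m$ in vanishing for a drop in degree, and this yields exactly the missing $N-1$.

The weight $|f|^{-2c}$ comes from the classical works cited above, as does the device of cutting off a function and correcting it with an extra logarithmic pole in the weight. The integrability condition defines Nadel's multiplier ideal \cite{Nadel}, although we need none of that theory. Lazarsfeld and Lee \cite{LazarsfeldLee} compare a multiplier ideal with its twists by powers of a maximal ideal for another purpose, and multiplier ideals are used in \cite{BHM} for a containment version of the Esnault--Viehweg bound. The final trade of vanishing for degree also occurs in \cite[Lemma 3.7 and Theorem 3.8]{HaSivakumar}. What is new, to our knowledge, is that minimality of the degree forces \eqref{eq.key}.

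Compared with \cite{HaSivakumar,DinhHa}, the argument needs no model over a finitely generated $\ZZ$-algebra, no choice of a good prime, and no comparison of degrees across characteristics. It also needs no Frobenius decomposition, Hasse derivatives, inverse systems or limit over prime powers. In exchange we quote one textbook theorem of analysis, the same one that underlies Waldschmidt's original bound. The Frobenius proofs are purely algebraic and also give information in positive characteristic, which ours does not.

Section \ref{sec.prelim} fixes notation and states the tools. Section \ref{sec.proof} contains the proof.

\section{Preliminaries}
\label{sec.prelim}

This section contains two routine lemmas and the theorem that we quote. For a nonzero polynomial or entire function $g$, we write $\ord_P g$ for the least degree of a term in its Taylor expansion at $P$. Integrals over subsets of $\CC^N$ are taken with respect to Lebesgue measure.

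\begin{definition}\label{def.wald}
For a nonzero homogeneous ideal $J$, let $\alpha(J)$ be the least degree of a nonzero form in $J$. The \emph{Waldschmidt constant} of the ideal $I$ of $\XX$ is
\[
\ahat(I)=\lim_{t\to\infty}\frac{\alpha(I^{(t)})}{t}.
\]
The limit exists because $t\mapsto\alpha(I^{(t)})$ is subadditive.
\end{definition}

We first move the problem to complex affine space.

\begin{lemma}\label{lem.affine}
There is a set $\XX'\subset\CC^N$ of $s$ points such that, for every $m\geqslant 1$, the number $\alpha(I^{(m)})$ is the least degree of a nonzero $g\in\CC[z_1,\dots,z_N]$ with $\ord_P g\geqslant m$ for all $P\in\XX'$.
\end{lemma}

\begin{proof}
Choose coordinates in which $x_0$ vanishes at no point of $\XX$. Setting $x_0=1$ identifies the forms of degree $d$ in $I^{(m)}$ with the polynomials of degree at most $d$ having order at least $m$ at each point of $\XX\subset\kk^N$. These are the solutions of a homogeneous linear system over the field $K$ generated over $\QQ$ by the coordinates of the points. The rank of the system is unchanged by field extensions. Since $K$ is finitely generated, it embeds in $\CC$, and we let $\XX'$ be the image of $\XX$.
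\end{proof}

Next, we read off orders and degrees from integrals.

\begin{lemma}\label{lem.polar}
Let $h\neq 0$ be an entire function on $\CC^N$ and let $b\in\RR$.
\begin{enumerate}[label=(\roman*)]
\item If $\int_{|z|<1}|h|^2|z|^{-2(b+N)}<\infty$, then $\ord_0 h>b$.
\item If $\int_{|z|>2}|h|^2|z|^{-2(b+N)}<\infty$, then $h$ is a polynomial and $\deg h<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=\sum_{j\geqslant 0}h_j$ with $h_j$ homogeneous of degree $j$. The $h_j$ are orthogonal in $L^2$ of the unit sphere, since the measure on the sphere is invariant under $z\mapsto e^{i\theta}z$. Polar coordinates give
\[
\int_{A<|z|<B}|h|^2|z|^{-2(b+N)}=\sum_{j\geqslant 0}\|h_j\|^2\int_A^B\rho^{2(j-b)-1}\,d\rho .
\]
The integral on the right converges at $0$ only if $j>b$, and at $\infty$ only if $j<b$.
\end{proof}

Finally, we state H\"ormander's existence theorem for the Cauchy--Riemann equation. We need it only on $\CC^N$, for compactly supported data, and without its constant.

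\begin{theorem}[{\cite[Theorem 4.2.6]{HormanderConvexity}; see also \cite[Chapter VIII, \S 6]{DemaillyBook}}]\label{thm.Hormander}
Let $\varphi\not\equiv-\infty$ be plurisubharmonic on $\CC^N$ and let $\eps>0$. Let $v$ be a smooth $(0,1)$-form with compact support such that $\dbar v=0$ and $\int_{\CC^N}|v|^2e^{-\varphi}<\infty$. Then there is $u\in L^2_{\rm loc}(\CC^N)$ with
\[
\dbar u=v\qquad\text{and}\qquad\int_{\CC^N}|u|^2e^{-\varphi}(1+|z|^2)^{-\eps}<\infty .
\]
\end{theorem}

Recall that $\log|z|$ and $\log|f|$, for a nonzero polynomial $f$, are plurisubharmonic, as are their positive linear combinations. Also, a function $h\in L^2_{\rm loc}(\CC^N)$ with $\dbar h=0$ is entire, after a change on a null set.

\section{Demailly's Conjecture for Arbitrary Points}
\label{sec.proof}

We now prove the conjectured bound for each quotient $\alpha(I^{(t)})/t$ separately.

\begin{theorem}\label{thm.Demailly}
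Let $I$ be the ideal of a nonempty finite set of points $\XX\subset\PP^N_\kk$. Then, for all $m,t\geqslant 1$,
\[
\frac{\alpha(I^{(t)})}{t}\geqslant\frac{\alpha(I^{(m)})+N-1}{m+N-1}.
\]
Consequently, Conjecture \ref{conj.Demailly} holds for $I$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.affine}, we may assume that $\XX\subset\CC^N$. Let $f\neq 0$ be a polynomial of degree $d=\alpha(I^{(t)})$ with order at least $t$ at each point of $\XX$, and put $c=(m+N-1)/t$.

Call a function $g$ \emph{admissible} if $|g|^2|f|^{-2c}$ is locally integrable on $\CC^N$. The admissible functions form a vector space, which contains $f^{\lceil c\rceil}$. Let $g$ be a nonzero admissible polynomial \emph{of least degree}, and let
\[
\mu=\min_{P\in\XX}\ord_P g .
\]
After a translation, $0\in\XX$ and $\ord_0 g=\mu$. All monomials of $f$ now have degree between $t$ and $d$, so
\begin{equation}\label{eq.f}
|f|^{-2c}\gtrsim|z|^{-2ct}\ \text{ for }|z|<1,\qquad |f|^{-2c}\gtrsim|z|^{-2cd}\ \text{ for }|z|>2,
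\end{equation}
where $\gtrsim$ denotes an inequality up to a positive factor independent of $z$.
\par\vspace{0.5em}

\noindent\textsf{Step 1: $\mu\geqslant m$.} By admissibility and \eqref{eq.f}, the function $|g|^2|z|^{-2ct}$ is integrable on the unit ball. Since $ct=(m-1)+N$, Lemma \ref{lem.polar}(i) gives $\mu>m-1$.
\par\vspace{0.5em}

\noindent\textsf{Step 2: $\deg g\leqslant\mu+c(d-t)$.} Put $r=\mu+N-ct=\mu-m+1$. By Step 1 we have $r>0$, so
\[
\varphi=2c\log|f|+2r\log|z|
\]
is plurisubharmonic. Let $\chi$ be a smooth function equal to $1$ for $|z|\leqslant 1$ and to $0$ for $|z|\geqslant 2$. The $\dbar$-closed form $v=\dbar(\chi g)=g\,\dbar\chi$ is supported in $1\leqslant|z|\leqslant 2$, so $\int|v|^2e^{-\varphi}<\infty$ because $g$ is admissible. Fix $\eps>0$, let $u$ be given by Theorem \ref{thm.Hormander}, and set
\[
h=\chi g-u .
\]
Then $\dbar h=0$, so $h$ is entire. It has the following three properties.
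\begin{enumerate}[label=(\alph*)]
\item \emph{$h$ is admissible.} Indeed, $\chi g$ is admissible. So is $u$, because $|u|^2|f|^{-2c}=|u|^2e^{-\varphi}|z|^{2r}$ and $r>0$.

\item \emph{$h\neq 0$.} Otherwise $g=u$ on the unit ball, so $|g|^2e^{-\varphi}$ is integrable there. On this ball, \eqref{eq.f} gives
\[
e^{-\varphi}\gtrsim|z|^{-2(ct+r)}=|z|^{-2(\mu+N)}.
\]
Lemma \ref{lem.polar}(i) then gives $\ord_0 g>\mu$, a contradiction.

\item \emph{$h$ is a polynomial of degree less than $b=\mu+c(d-t)+\eps$.} For $|z|>2$ we have $h=-u$ and, by \eqref{eq.f},
\[
e^{-\varphi}(1+|z|^2)^{-\eps}\gtrsim|z|^{-2(cd+r+\eps)}=|z|^{-2(b+N)}.
\]
Thus Lemma \ref{lem.polar}(ii) applies.
\end{enumerate}
By the choice of $g$, it follows that $\deg g\leqslant\deg h<\mu+c(d-t)+\eps$. Since $\eps>0$ was arbitrary, Step 2 is proved.
\par\vspace{0.5em}

\noindent\textsf{Step 3: Differentiation.} Since $0\leqslant\mu-m\leqslant\deg g$, some partial derivative of $g$ of order $\mu-m$ is nonzero. It vanishes to order at least $m$ at each point of $\XX$. Hence, by Step 2,
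\[
\alpha(I^{(m)})\leqslant\deg g-(\mu-m)\leqslant m+c(d-t)=(m+N-1)\,\frac{d}{t}-(N-1).
\]
This is the asserted inequality. The bound for $\ahat(I)$ follows from Definition \ref{def.wald}.
\end{proof}

Since the theorem places no condition on the points, it applies to general and very general points alike.

\begin{corollary}\label{cor.general}
The inequality
\[
\ahat(I)\geqslant\frac{\alpha(I^{(2)})+N-1}{N+1}
\]
holds for the ideal $I$ of any $s\geqslant 1$ distinct points in $\PP^N_\kk$. In particular, it holds in all the cases that make up the Main Result of \cite{BisuiNguyen}:
\begin{enumerate}[label=(\roman*)]
\item $s$ very general points, with $N+3\leqslant s\leqslant 2^N$;
\item $s\geqslant 2^N$ general points;
\item $s$ general points, with $6\leqslant s\leqslant 6^3$ in $\PP^3$, with $8\leqslant s\leqslant 5^4$ in $\PP^4$, and with $s=8,9$ or $14\leqslant s\leqslant 4^5$ in $\PP^5$.
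\end{enumerate}
It also holds for $10\leqslant s\leqslant 13$ general points in $\PP^5$, the four cases excluded there.
\end{corollary}

\begin{proof}
Take $m=2$ in Theorem \ref{thm.Demailly}.
\end{proof}

\begin{remark}\label{rem.star}
Star configurations show why one should bound $\deg g-\mu$ and not $\deg g$. Let $f$ be a product of $d\geqslant N$ general polynomials of degree one, and let $\XX$ consist of the $\binom{d}{N}$ points where $N$ of them vanish. Take $t=N$ and $m=1$, so that $c=1$. The admissible polynomials are the multiples of $f$. Hence $g$ is a scalar multiple of $f$ and $\deg g=cd$, with no gain over the classical bound. However, $\mu=N$, equality holds in \eqref{eq.key}, and the whole gain of $N-1$ is made in Step 3.
\end{remark}

\end{document}
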